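\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\rds}{\mathrm{RDS}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{The Limits of the Maximin Share in Binary Perpetual Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n$ players must decide a number of yes/no issues. The \emph{adaptive maximin share} of a player, introduced by Gafni and Golan, is the number of issues she can be sure to win if she divides them into $n$ bundles and an adversary chooses which player decides each bundle. This share was known to be attainable for up to four players, and its existence was open for every larger number. We show that it can be guaranteed if and only if $n \le 5$, and that it can be guaranteed online if and only if $n \le 3$. For arbitrary $n$, we give a polynomial time algorithm that provides every player with half of her share, and we show that the smallest additive loss that can be guaranteed is $\Theta(\sqrt{n})$ issues.
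\end{abstract}

\section{Introduction}
\label{sec:intro}

One of the oldest ways to judge whether a person has been treated fairly is to ask what she could have secured by cutting and letting others choose. For indivisible goods this leads to the \emph{maximin share} of Budish~\cite{Bud11}: a player divides the goods into $n$ bundles and receives the worst one. Kurokawa, Procaccia, and Wang~\cite{KPW18} showed that this share cannot always be given to all players at once, but that a constant fraction of it can. These two facts are the basis of a large literature.

The same thought experiment makes sense for a group that votes. Consider a housing cooperative that settles a few dozen yes/no questions a year. Under majority rule, a member may lose every vote. She might reasonably propose to divide the agenda into as many parts as there are members, and to put each member in charge of one part. She then wins every issue in her own part, and also every other issue on which the member in charge agrees with her. Her \emph{adaptive maximin share}, defined by Gafni and Golan~\cite{GG24}, is the number of issues she can be sure to win in this way, however the parts are handed out. The share grows with the support that her opinions enjoy, and does not require her to belong to a cohesive bloc.

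Can every player be given her share? A random dictator provides it in expectation, so the only obstacle is that decisions are indivisible. Gafni and Golan overcame this obstacle for up to four players. They also showed that the share can be guaranteed online, with each issue decided before the next is revealed, for three players but not for seven or more. Their work leaves open the existence question for every $n \ge 5$, and the online question for $n \in \{4,5,6\}$. To our knowledge, it was also unknown whether a constant fraction of the share can be guaranteed. We answer all of these questions.

\subsection{Our Results}

We first determine when the share can be guaranteed. For every $n \ge 6$ we give an instance with $3n$ issues in which no outcome gives all players their shares. The construction uses a family of instances in which the shares can be computed exactly, and are as large as the random dictator bound allows. For five players, in contrast, a suitable outcome always exists and can be found in polynomial time. Here we improve the random dictator lottery until the minorities that it favors pairwise intersect, and then round it. The rounding fails only for a short list of remainders modulo five, and we show that these remainders force one player's share to be smaller than the bound.

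We then turn to approximation. For any number of players, one can efficiently find an outcome that gives every player half of her share, and in fact half of the \emph{largest} share in the instance. We also show that the best additive guarantee is of order $\sqrt{n}$. The upper bound is a direct consequence of Spencer's theorem, and our contribution is the lower bound.

Finally, we show that no online rule guarantees the share for four or for five players. Thus there are exactly two values of $n$ for which the share is attainable, but only with knowledge of the whole agenda. Table~\ref{tab:summary} compares our results with earlier ones.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\toprule
 & Gafni and Golan~\cite{GG24} & This paper \\
\midrule
Full share, offline & possible for $n \le 4$ & possible iff $n \le 5$ (Th.~\ref{thm:offline}) \\
Full share, online & possible for $n \le 3$, not for $n \ge 7$ & possible iff $n \le 3$ (Th.~\ref{thm:online}) \\
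Fraction of the share & maximum Nash welfare gives $O(1/n)$ & $1/2$ in polynomial time (Th.~\ref{thm:half}) \\
Additive loss & --- & $\Theta(\sqrt{n})$ (Th.~\ref{thm:additive}) \\
\bottomrule
\end{tabular}
\caption{Guarantees for the adaptive maximin share with $n$ players.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

The closest work is that of Gafni and Golan~\cite{GG24}, whose model and share we adopt. In addition to the results above, they rule out a class of online rules for four players, called \emph{graceful sequences}, which follow a fixed cyclic pattern on each type of issue.\footnote{Their introductory overview states this impossibility for online algorithms in general, but the theorem that they prove for $n=4$ concerns graceful sequences. Theorem~\ref{thm:online} establishes the general statement.} We use their positive results for $n \le 4$ and their random dictator bound. We also use two devices from their online lower bound: forcing a decision in favor of a minority, and repeating an issue $n$ times so that every bundle can receive a copy.

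Perpetual voting was introduced by Lackner~\cite{Lac20}. He observed that his lower quota, which in our setting is the expected utility under a random dictator rounded down, is not always attainable. This does not settle our question, since the adaptive maximin share is zero in his example~\cite{GG24}. Another line of work gives guarantees to groups of like-minded voters~\cite{SG22,CGP24}, whereas ours are for individuals.

The adaptive maximin share can be viewed as a case of the \emph{extended maximin share} of Seddighin, Saleh, and Ghodsi~\cite{SSG21} for goods with externalities, where the good being allocated is the right to decide an issue. Their approximation result concerns a network model, in which the benefit that one player derives from another's good is a fixed multiple of her own value for it. That assumption fails here, because two players may agree on some issues and disagree on others.

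Discrepancy theory has yielded bounds of order $\sqrt{n}$ for fair division among groups~\cite{MS22} and with externalities~\cite{CDNS26}, and Hadamard matrices are a standard source of lower bounds in it~\cite{Spe85}. The additional difficulty in our lower bound is that the share is defined by an indivisible partition, so high discrepancy could lower the benchmark along with the attainable utilities.

\section{Model}
\label{sec:model}

Write $[k] = \{1,\ldots,k\}$. An instance has a set of \emph{players} $N = [n]$ and a set of \emph{issues} $T = [m]$. Player $i$ has a vote vector $v_i \in \{0,1\}^m$, where $1$ stands for yes and $0$ for no. An \emph{outcome} is a vector $c \in \{0,1\}^m$, and the utility $u_i(c)$ of player $i$ is the number of issues $t$ with $c_t = v_{it}$. We extend $u_i$ to \emph{fractional outcomes} $x \in [0,1]^m$ by letting issue $t$ contribute $x_t$ if $v_{it}=1$, and $1-x_t$ otherwise.

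For $B \subseteq T$, let $a_{ij}(B)$ be the number of issues in $B$ on which players $i$ and $j$ vote alike. Let $a_{ij} = a_{ij}(T) = u_i(v_j)$.

\subsection{Shares and Rules}

\para{Adaptive maximin share (MMS).} The share of player $i$ is
\[
\mms_i = \max_{(B_1,\ldots,B_n)} \ \min_{\pi} \ \sum_{k=1}^n a_{i\pi(k)}(B_k),
\]
where $(B_1,\ldots,B_n)$ ranges over partitions of $T$ into possibly empty bundles, and $\pi$ ranges over permutations of $N$. An outcome $c$ \emph{satisfies MMS} if $u_i(c) \ge \mms_i$ for all $i \in N$. Exchanging the labels yes and no on an issue affects no share, so we may describe an issue by the way it splits the players.

\para{Random dictator share (RDS).} Let $x^* = \frac1n \sum_{j \in N} v_j$, and let
\[
\rds_i = u_i(x^*) = \frac1n \sum_{j \in N} a_{ij}.
\]
For any partition, a uniformly random permutation gives player $i$ expected utility $\rds_i$. Since shares are integers, $\mms_i \le \floor{\rds_i}$~\cite{GG24}.

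\para{Rules.} A \emph{rule} is a deterministic map from instances with $n$ players to outcomes. It is \emph{online} if its decision on issue $t$ depends only on the votes on issues $1,\ldots,t$. An online rule that always satisfies MMS must therefore satisfy it on every prefix of the issues. We use the following two results of Gafni and Golan~\cite{GG24}: for $n \le 3$ there is an online rule that always satisfies MMS, and for $n = 4$ every instance has an outcome that satisfies MMS.

\subsection{An Example}

The following small instance already shows that the share cannot always be guaranteed.

\begin{example}
\label{ex:six}
There are six players and twelve issues, with the following votes.
\[
\begin{array}{c|cccccc|cccccc}
v_1 & 1&1&1&1&1&1 & 1&1&1&1&1&1\\
v_2 & 1&1&1&1&1&1 & 0&0&0&0&0&0\\
v_3 & 0&0&0&0&0&0 & 1&1&1&1&1&1\\
v_4 = v_5 & 0&0&0&0&0&0 & 0&0&0&0&0&0\\
v_6 & 1&1&1&0&0&0 & 1&1&1&0&0&0
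\end{array}
\]
Each player $i \le 5$ agrees with player $6$ on three issues in each half of the agenda. She can therefore form six bundles, each with one issue from each half, so that she agrees with player $6$ on exactly one issue per bundle. It then makes no difference who decides which bundle. This gives $\mms_1 = 5$, $\mms_2 = \mms_3 = 6$, and $\mms_4 = 7$, all equal to the random dictator shares.

Suppose that an outcome accepts $\alpha$ issues in the first half and $\beta$ in the second. Players $1$ and $4$ both receive their shares only if $\alpha + \beta = 5$. Players $2$ and $3$ both receive theirs only if $\alpha = \beta$. No pair of integers meets both conditions.
\end{example}

\section{Satisfiability of the Share}
\label{sec:exact}

We begin with the offline problem, in which all votes are known in advance.

\begin{theorem}
\label{thm:offline}
Every instance with $n$ players has an outcome satisfying MMS if and only if $n \le 5$. For $n=5$, such an outcome can be found in polynomial time.
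\end{theorem}

The cases $n \le 4$ are due to Gafni and Golan. We treat $n \ge 6$ and $n = 5$ in turn.

\subsection{Six or More Players}

Call an instance a \emph{block instance} if its issues are partitioned into \emph{blocks} of $n$ issues, and every player other than $n$ votes the same way throughout each block. For $i<n$, let $s_{i\ell} = 1$ if player $i$ votes yes on block $\ell$, and $s_{i\ell} = -1$ otherwise. We call $s_i$ her \emph{sign vector}. Let $y_\ell$ be the number of yes votes of player $n$ in block $\ell$. For an outcome $c$, define the \emph{deviation} on block $\ell$ by
\[
\delta_\ell = \sum_{t \text{ in block } \ell} (c_t - x^*_t).
\]
The next lemma, which is behind most of our negative results, turns MMS into linear conditions on the deviations.

\begin{lemma}
\label{lem:block}
In a block instance, $\mms_i = \floor{\rds_i}$ for every $i<n$. Moreover, for every outcome $c$ and every $i<n$,
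\[
\delta_\ell \in \bbZ - y_\ell/n \ \text{ for all } \ell, \qquad u_i(c) - \rds_i = s_i \cdot \delta.
\]
In particular, $u_i(c) \ge \mms_i$ if and only if $s_i \cdot \delta > -1$.
\end{lemma}

\begin{proof}
Fix $i<n$. List the issues on which she agrees with player $n$, block after block, and deal them to the $n$ bundles in round robin order. Listed issues from the same block are consecutive and number at most $n$, so they go to distinct bundles. Distribute the remaining issues so that every bundle has exactly one issue from each block. Then every bundle $B$ satisfies $a_{in}(B) \ge \floor{a_{in}/n}$, and $a_{ij}(B) = a_{ij}/n \in \bbZ$ for all $j<n$. Hence every permutation gives player $i$ at least
\[
\sum_{j<n} \frac{a_{ij}}{n} + \floor{\frac{a_{in}}{n}} = \floor{\rds_i}.
\]
This matches the upper bound on $\mms_i$.

The sum of $x^*_t$ over block $\ell$ equals $y_\ell/n$ plus the number of players $j<n$ who vote yes on that block, so $\delta_\ell \in \bbZ - y_\ell/n$. The identity $u_i(c) - u_i(x^*) = s_i \cdot \delta$ follows from the definition of $u_i$. Finally, the integer $u_i(c)$ is at least $\floor{\rds_i}$ exactly when it exceeds $\rds_i - 1$.
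\end{proof}

We will use the following sign vectors more than once:
\begin{equation}
\label{eq:signs}
h_1 = (1,1,1), \qquad h_2 = (1,-1,-1), \qquad h_3 = (-1,1,-1), \qquad h_4 = (-1,-1,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:offline} for $n \ge 6$]
Take three blocks. Players $1,\ldots,4$ have sign vectors $h_1,\ldots,h_4$, and players $5,\ldots,n-1$ have sign vector $-h_1$. Let
\[
(y_1,y_2,y_3) = \bigl(\ceil{n/2},\ \ceil{n/2},\ 2\floor{n/2}\bigr).
\]
These numbers lie between $n/2$ and $n$, and their sum is $2n$.

Suppose that some outcome satisfies MMS, and write its deviations as $\delta_\ell = z_\ell - y_\ell/n$ with $z_\ell \in \bbZ$. By Lemma~\ref{lem:block} for players $1$ and $5$, we have $|\delta_1+\delta_2+\delta_3| < 1$. This sum equals the integer $z_1+z_2+z_3-2$, so it is zero, and $z_1+z_2+z_3 = 2$.

For $\ell \in [3]$, the condition for player $\ell+1$ now reads $2\delta_\ell > -1$. Thus $z_\ell > y_\ell/n - 1/2 \ge 0$. So each $z_\ell$ is at least $1$, and their sum is at least $3$, a contradiction.
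\end{proof}

\subsection{Five Players}

The bound $\mms_i \le \floor{\rds_i}$ will not be enough for our positive results. We obtain two finer bounds from duality for the assignment problem. The first is used in this section, and the second in Section~\ref{sec:approx}. Both hold for every $n$.

\begin{lemma}
\label{lem:dual}
For every player $i$, the following hold.
\begin{enumerate}
\item[(a)] There are non-negative integers $\rho_1,\ldots,\rho_n$ with sum $n(\rds_i - \mms_i)$ such that the numbers $a_{ij} - \rho_j$, for $j \in N$, are all congruent modulo $n$.
\item[(b)] There is a set $K \subseteq N \setminus \{i\}$ such that $a_{ij} \ge \mms_i + |K|$ for all $j \in N \setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(B_1,\ldots,B_n)$ attain $\mms_i$. By Egerv\'ary's theorem~\cite[Chapter~17]{Sch03}, the minimum weight of a perfect matching in a complete bipartite graph with integer weights equals the value of an integer dual solution. That is, there are integers $\alpha_1,\ldots,\alpha_n$ and $\beta_1,\ldots,\beta_n$ with
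\[
a_{ij}(B_k) \ge \alpha_k - \beta_j \ \text{ for all } j,k, \qquad \sum_k \alpha_k - \sum_j \beta_j = \mms_i.
\]
Adding a common constant to all $2n$ numbers, we may assume that $\min_j \beta_j = 0$. Let $A = \sum_k \alpha_k$. Summing the inequalities over $k$ gives $a_{ij} \ge A - n\beta_j$.

For (a), let $\rho_j = a_{ij} - A + n\beta_j \ge 0$. Then $a_{ij} - \rho_j \equiv A \pmod n$, and $\sum_j \rho_j = n\,\rds_i - n\,\mms_i$.

For (b), let $K = \{j \ne i : \beta_j > 0\}$. Then $A = \mms_i + \sum_j \beta_j \ge \mms_i + |K|$. Every $j$ with $\beta_j = 0$ has $a_{ij} \ge A$. Since there is at least one such $j$, we also have $a_{ii} = m \ge A$.
\end{proof}

For the rest of this section, fix an instance with five players. We decide all unanimous issues as the players wish. Every other issue has a \emph{minority}, which is a set $P$ of one or two players. Let $m_P$ be the number of issues with minority $P$.

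A \emph{plan} $z$ assigns to each such set $P$ a multiple $z_P$ of $1/5$ in $[0,m_P]$. It represents a fractional outcome in which $z_P$ of these $m_P$ issues are decided for the minority. Thus
\begin{equation}
\label{eq:plan}
u_i(z) = u_i(0) + \sum_{P \ni i} z_P - \sum_{P \not\ni i} z_P,
\end{equation}
where the plan $0$ is majority rule. The random dictator corresponds to the plan $z^*_P = |P|\,m_P/5$. The \emph{support} of $z$ is the family of sets $P$ with $z_P>0$. The \emph{slack} of player $i$ under $z$ is the integer
\[
\sigma_i = 5\,(u_i(z) - \mms_i).
\]
A \emph{rounding} $\hat z$ of $z$ replaces each $z_P$ by its floor or its ceiling, and so represents an outcome. We say that $\hat z$ \emph{serves} player $i$ if $u_i(\hat z) \ge \mms_i$. Both sides are integers, so this is equivalent to
\begin{equation}
\label{eq:serve}
5\,(u_i(\hat z) - u_i(z)) + \sigma_i \ge -4.
\end{equation}

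Our first step simplifies the support at no cost to any player.

\begin{lemma}
\label{lem:cancel}
One can compute in polynomial time a plan $z$ in which all slacks are non-negative, any two sets in the support intersect, and one of the following holds:
\begin{enumerate}
\item[(I)] $z = z^*$;
\item[(II)] some player has slack at least $4$, or two players have slack at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All slacks are non-negative under $z^*$. If the sets in its support pairwise intersect, we are in case (I).

Otherwise, let $P$ and $Q$ be disjoint sets in the support. By~\eqref{eq:plan}, decreasing both $z_P$ and $z_Q$ by $\varepsilon$ leaves the utilities of the players in $P \cup Q$ unchanged, and raises those of the others by $2\varepsilon$. Do this once with $\varepsilon = \min\{|P|,|Q|\}/5$, which is possible because $z^*_P \ge |P|/5$ and $z^*_Q \ge |Q|/5$. If $|P|=|Q|=2$, the fifth player gains $4$ units of slack. Otherwise, at least two players gain $2$ units each. So (II) holds.

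As long as the support contains disjoint sets $P$ and $Q$, repeat the operation with $\varepsilon = \min\{z_P,z_Q\}$. Each repetition shrinks the support, and none decreases a slack.
\end{proof}

A family of pairwise intersecting sets of size at most two either has a common element or consists of the three sides of a triangle. We round the two kinds of plans separately.

\begin{lemma}
\label{lem:triangle}
If a plan has non-negative slacks and support $\{\{1,2\},\{1,3\},\{2,3\}\}$, then some rounding of it serves all players.
\end{lemma}

\begin{proof}
Round the three coordinates to the nearest integer. Let $e$ be five times the vector of changes, so $e \in \{-2,\ldots,2\}^3$. By~\eqref{eq:plan}, five times the change in a player's utility is $g \cdot e$, where $g$ is one of
\[
(1,1,-1), \qquad (1,-1,1), \qquad (-1,1,1), \qquad (-1,-1,-1).
\]
If all four products are at least $-4$, we are done by~\eqref{eq:serve}.

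Otherwise, $g \cdot e \le -5$ for one of these vectors $g$. The three terms of this inner product are then $-2$, $-2$, and $-\eta$ in some order, with $\eta \in \{1,2\}$. Take a coordinate whose term is $-2$, and round it the other way. The terms become $3$, $-2$, and $-\eta$. Each of the other three vectors agrees with $g$ in exactly one coordinate. So the four inner products are now
\[
1-\eta, \qquad 5+\eta, \qquad \eta-5, \qquad -1-\eta,
\]
and all are at least $-4$.
\end{proof}

\begin{lemma}
\label{lem:star}
Let $z$ be a plan with non-negative slacks that satisfies (I) or (II). If every set in its support contains player $1$, then some rounding of $z$ serves all players.
\end{lemma}

\begin{proof}
Call players $2,\ldots,5$ the \emph{leaves}. For $j \in [5]$, let $p_j \in \{0,\ldots,4\}$ be five times the fractional part of $z_{\{1,j\}}$, where $\{1,1\} = \{1\}$. Write
\[
p_1 + \cdots + p_5 = 5q + r, \qquad 0 \le r \le 4.
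\]
A rounding is specified by the set $J \subseteq \{j : p_j > 0\}$ of coordinates that are rounded up. Let $D = 5|J| - 5q - r$. By~\eqref{eq:plan}, five times the change in utility is $D$ for player $1$, is $10 - 2p_j - D$ for a leaf $j \in J$, and is $-2p_j - D$ for a leaf $j \notin J$.

We only use sets with $|J| \le q+1$. Then $D \le 5$, so every leaf in $J$ is served. For the other players, condition~\eqref{eq:serve} reads as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
$|J|$ & player $1$ is served & a leaf $j \notin J$ is served \\
\midrule
$q-1$ & if $\sigma_1 \ge r+1$ & always \\
$q$ & always & if $2p_j \le r+4+\sigma_j$ \\
$q+1$ & always & if $2p_j \le r-1+\sigma_j$ \\
\bottomrule
\end{tabular}
\end{center}

\para{Step 1: all but a few remainders.} Let $H$ be the set of leaves with $2p_j \ge r+5$, and let $L \supseteq H$ be the set of leaves with $2p_j \ge r$. At least $q$ of the numbers $p_j$ are positive. So if $|H| \le q$, we can extend $H$ to an admissible set $J$ of size $q$, which serves everyone. If $|H| \ge q+1 \ge |L|$, then $J = H = L$ serves everyone.

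We may therefore assume that $|H| \ge q+1$ and $|L| \ge q+2$. There are four leaves, so $q \le 2$. Summing $2p_j$ over $q+1$ members of $H$ and one further member of $L$ gives
\[
2(5q+r) \ge (q+1)(r+5) + r, \qquad \text{that is,} \qquad q(5-r) \ge 5.
\]
Hence $(q,r)$ is $(1,0)$, $(2,0)$, $(2,1)$, or $(2,2)$. The first pair is impossible, since two leaves would have $p_j \ge 3$ while the total is $5$. The last is impossible, since three leaves would have $p_j = 4$ and the fourth $p_j \ge 1$, while the total is $12$.

So $q=2$ and $r \in \{0,1\}$. Now $H$ consists of the leaves with $p_j \ge 3$. There are exactly three of them, as the total is at most $11$; name them $2$, $3$, and $4$. Leaf $5$ is in $L$, so $p_5 \ge r$. Since the total is $10+r$, there is an index $k \in [5]$ such that
\begin{equation}
\label{eq:exception}
(p_1,\ldots,p_5) \text{ is obtained from } (0,3,3,3,r) \text{ by adding } 1 \text{ to coordinate } k.
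\end{equation}

\para{Step 2: a little slack suffices.} We claim that some rounding serves everyone if $\sigma_1 \ge r+1$, or if some leaf $j \ne k$ has $\sigma_j \ge 2$, or if $k$ is a leaf and $\sigma_k \ge 4$.
\begin{itemize}
\item If $\sigma_1 \ge r+1$, take $J = \{2\}$, which has size $q-1$.
\item If the leaf $j$ in question is in $\{2,3,4\}$, take $J = \{2,3,4\} \setminus \{j\}$, which has size $q$. Leaf $5$ is served because it is not in $H$. Leaf $j$ needs $\sigma_j \ge 2p_j - r - 4$. The right side is at most $2$ if $j \ne k$, and at most $4$ if $j=k$.
\item If the leaf in question is $5$, take $J = \{2,3,4\}$, which has size $q+1$. Leaf $5$ needs $\sigma_5 \ge 2p_5 - r + 1$. The right side is $r+1 \le 2$ if $k \ne 5$, and $r+3 \le 4$ if $k=5$.
\end{itemize}
Since $r+1 \le 2$, the claim covers case (II).

\para{Step 3: case (I).} Here $z = z^*$, so player $1$ is in the minority on every issue that is not unanimous. By Step 2, it suffices to show that $\sigma_1 \ge r+1$. Suppose instead that $\sigma_1 \le r$. As $\sigma_1 = 5(\rds_1 - \mms_1)$, Lemma~\ref{lem:dual}(a) provides non-negative integers $\rho_j$ with sum at most $r \le 1$ such that all $a_{1j} - \rho_j$ are congruent modulo $5$.

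For a leaf $j$, the number $a_{1j}$ equals $m_{\{1,j\}}$ plus the number of unanimous issues, and $p_j \equiv 2m_{\{1,j\}} \pmod 5$. Hence the four numbers $p_j - 2\rho_j$, for $j \in \{2,\ldots,5\}$, are congruent modulo $5$. By~\eqref{eq:exception}, $p_5 \le 2$ differs from each of $p_2,p_3,p_4$. At most one $\rho_j$ is non-zero, so we must have $\rho_5 = 1$ and $\rho_2=\rho_3=\rho_4=0$. In particular, $r=1$. It follows that $p_2=p_3=p_4$, and this common value is $3$ by~\eqref{eq:exception}. Then $p_5 \equiv 3+2 \equiv 0 \pmod 5$, which contradicts $1 \le p_5 \le 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline} for $n = 5$]
Compute the plan of Lemma~\ref{lem:cancel}. After renaming the players, Lemma~\ref{lem:triangle} or Lemma~\ref{lem:star} applies, and gives an outcome satisfying MMS. The algorithm never needs the values of the shares. In case (II) it knows which players gained slack, and in case (I) Step 3 shows that player $1$ has enough whenever slack is needed. So it runs in polynomial time.
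\end{proof}

\section{Approximating the Share}
\label{sec:approx}

Since the full share is out of reach for six or more players, we ask how much of it can be guaranteed. Deciding the issues by independent coin flips gives each player half of them in expectation. This is of little help when the number of players is exponential in $m$, because some player is then likely to lose almost everything. Nevertheless, half of the share is always attainable.

\begin{theorem}
\label{thm:half}
For every $n$, one can compute in polynomial time an outcome $c$ such that
\[
u_j(c) \ge \frac12 \max_{i \in N} \mms_i \qquad \text{for all } j \in N.
\]
\end{theorem}

The idea is to start from the votes of a player with a large share. By Lemma~\ref{lem:dual}(b), these are good for everyone outside a set $K$, with a surplus of $|K|$ issues. This surplus is exactly what we need to accommodate the players in $K$. We do so with the following lemma, a standard vertex rounding argument in the style of Beck and Fiala~\cite{BF81}.

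\begin{lemma}
\label{lem:vertex}
Let $Q$ be a non-empty set of players and $B$ a set of issues. One can decide the issues in $B$ in polynomial time so that every player in $Q$ wins at least $(|B| - |Q| + 1)/2$ of them.
\end{lemma}

\begin{proof}
Consider only the issues in $B$, and fix $i \in Q$. The points $x \in [0,1]^B$ with $u_j(x) = |B|/2$ for all $j \in Q \setminus \{i\}$ form a polytope that contains $(1/2,\ldots,1/2)$. Compute a vertex $x$ of this polytope that maximizes $u_i$. Every player in $Q$ has utility at least $|B|/2$ under $x$. The polytope is the intersection of a cube with $|Q|-1$ hyperplanes, so $x$ has at most $|Q|-1$ fractional coordinates. Rounding them to the nearest integer costs each player at most $(|Q|-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Choose a player $i$ and a set $K \subseteq N \setminus \{i\}$ to maximize the integer
\[
\tau = \min_{j \in N \setminus K} a_{ij} - |K|.
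\]
This takes polynomial time: for given $i$ and $|K|$, it is optimal to let $K$ consist of the other players with the smallest $a_{ij}$. By Lemma~\ref{lem:dual}(b), $\tau$ is at least the largest share.

We have $m = a_{ii} \ge \tau + |K|$, so we can pick a set $B$ of exactly $\tau + |K|$ issues. Decide the issues outside $B$ according to $v_i$. Decide those in $B$ by Lemma~\ref{lem:vertex} with $Q = K \cup \{i\}$, and call the resulting outcome $c$. Every player in $Q$ wins at least $(|B|-|K|)/2 = \tau/2$ issues in $B$.

In particular this holds for player $i$, so $c$ differs from $v_i$ on at most $|B| - \tau/2 = \tau/2 + |K|$ issues. Every player $j \notin K$ therefore has
\[
u_j(c) \ge a_{ij} - (\tau/2 + |K|) \ge \tau/2. \qedhere
\]
\end{proof}

As a fraction of the largest share, $1/2$ is optimal. Take $n$ issues, $n-1$ identical players, and one player who opposes them on every issue. The identical players have share $n-1$, and every outcome leaves some player with at most $n/2$.

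Next, we measure the loss in issues. Let $\Delta(n)$ be the smallest number such that every instance with $n$ players has an outcome $c$ with $u_i(c) \ge \mms_i - \Delta(n)$ for all $i$.

\begin{theorem}
\label{thm:additive}
There is an absolute constant $C$ such that $\sqrt{n}/6 - 1 < \Delta(n) \le C\sqrt{n}$ for all $n \ge 3$.
\end{theorem}

\begin{proof}
For the upper bound, we use the linear discrepancy form of Spencer's theorem~\cite{Spe85,LSV86}. It states that there is an absolute constant $C$ such that for every matrix $S \in [-1,1]^{n \times m}$ and every $x \in [0,1]^m$, some $c \in \{0,1\}^m$ satisfies $\|S(c-x)\|_\infty \le C\sqrt{n}$. Apply it with $S_{it} = 2v_{it}-1$ and $x = x^*$. The $i$th entry of $S(c-x^*)$ is $u_i(c) - \rds_i$, so $u_i(c) \ge \mms_i - C\sqrt{n}$.

For the lower bound, let $R$ be the largest power of two with $2R \le n-1$, so that $4R \ge n$. Let $W$ be an $R \times R$ Hadamard matrix, that is, a matrix with entries $\pm 1$ and $W^\top W = R\,I$. Form a block instance with $R$ blocks. The sign vectors of players $1,\ldots,2R$ are the rows of $W$ and of $-W$, and those of any other players $i<n$ are arbitrary. Set $y_\ell = \floor{n/2}$ for every block.

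Consider any outcome. By Lemma~\ref{lem:block}, $|\delta_\ell| \ge \floor{n/2}/n \ge 1/3$ for every $\ell$. Hence
\[
\|W\delta\|_\infty \ge \frac{\|W\delta\|_2}{\sqrt{R}} = \|\delta\|_2 \ge \frac{\sqrt{R}}{3} \ge \frac{\sqrt{n}}{6}.
\]
Each row of $W$ occurs with both signs, so some player $i \le 2R$ has $s_i \cdot \delta \le -\sqrt{n}/6$. By Lemma~\ref{lem:block} again, her utility is at most $\rds_i - \sqrt{n}/6 < \mms_i + 1 - \sqrt{n}/6$.
\end{proof}

\section{Online Rules}
\label{sec:online}

With four or five players, every instance has an outcome satisfying MMS. We now show that finding one requires looking ahead.

\begin{theorem}
\label{thm:online}
There is an online rule for $n$ players that always satisfies MMS if and only if $n \le 3$.
\end{theorem}

The positive part is due to Gafni and Golan, and Theorem~\ref{thm:offline} rules out $n \ge 6$. The next two lemmas cover the remaining cases, and so complete the proof.

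\begin{lemma}
\label{lem:online4}
No online rule for four players always satisfies MMS.
\end{lemma}

\begin{proof}
Suppose that such a rule exists. Let $X$ denote an issue that splits the players into $\{1,2\}$ and $\{3,4\}$, and $Y$ an issue that splits them into $\{1,3\}$ and $\{2,4\}$. Let $S_j$ denote an issue on which player $j$ opposes the other three. We present twelve issues in five stages.

\para{Stage 1.} Present $X$. By symmetry, assume that the rule sides with players $1$ and $2$.

\para{Stage 2.} Present three copies of $S_3$, and let $f_3$ of them be decided for player $3$. There are now four issues, so $\mms_3 \ge 1$ by the partition into singletons. Hence $f_3 \ge 1$.

\para{Stage 3.} Present three copies of $S_4$, and let $f_4$ of them be decided for player $4$. She can form three bundles $\{S_3,S_4\}$ and one bundle $\{X\}$. Her agreements with players $1,\ldots,4$ are $(1,1,0,2)$ on each of the former and $(0,0,1,1)$ on the latter. According to who decides $X$, she obtains $3$, $3$, $5$, or $3$. So $\mms_4 \ge 3$. The current utilities are
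\[
u_1 = u_2 = 7 - f_3 - f_4, \qquad u_3 = 3 + f_3 - f_4, \qquad u_4 = 3 - f_3 + f_4.
\]
Thus $f_4 \ge f_3 \ge 1$, and therefore
\begin{equation}
\label{eq:pairs}
u_1 + u_3 = 10 - 2f_4 \le 8, \qquad u_2 + u_4 = 10 - 2f_3 \le 8.
\end{equation}

\para{Stage 4.} Present $Y$. Exchanging player $1$ with $2$ and player $3$ with $4$ preserves the multiset of issues presented so far, as well as the pair of bounds in~\eqref{eq:pairs}. So we may assume that the rule sides with players $1$ and $3$. We still have $u_2 + u_4 \le 8$.

\para{Stage 5.} Present three copies of $S_2$ and one more copy of $S_4$. Players $2$ and $4$ disagree on all four issues, so in the end $u_2 + u_4 \le 12$.

The final instance consists of $X$, $Y$, three copies each of $S_2$ and $S_3$, and four copies of $S_4$. Players $2$ and $4$ can partition it as follows.
\begin{center}
\begin{tabular}{clcc}
\toprule
Player & Bundle & Copies & Agreements with players $1,\ldots,4$ \\
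\midrule
$2$ & $\{S_2,S_3,S_4\}$ & $3$ & $(2,3,1,1)$ \\
    & $\{X,Y,S_4\}$ & $1$ & $(2,3,1,1)$ \\
\midrule
$4$ & $\{S_2,S_3,S_4\}$ & $2$ & $(2,1,1,3)$ \\
    & $\{Y,S_2,S_4\}$ & $1$ & $(1,1,1,3)$ \\
    & $\{X,S_3,S_4\}$ & $1$ & $(1,1,1,3)$ \\
\bottomrule
\end{tabular}
\end{center}
Hence $\mms_2 \ge 7$ and $\mms_4 \ge 6$, which contradicts $u_2 + u_4 \le 12$.
\end{proof}

\begin{lemma}
\label{lem:online5}
No online rule for five players always satisfies MMS.
\end{lemma}

\begin{proof}
Suppose that such a rule exists. Present three blocks in which players $1,\ldots,4$ have the sign vectors in~\eqref{eq:signs}, with $y_1=y_2=y_3=2$. By Lemma~\ref{lem:block}, the deviations of the rule lie in $\bbZ - 2/5$. They cannot all equal $-2/5$, because player $1$ requires $\delta_1+\delta_2+\delta_3 > -1$. So one of them has absolute value at least $3/5$. Permuting the blocks only permutes the roles of players $2$, $3$, and $4$, so we may assume that $|\delta_2| \ge 3/5$.

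Now present a fourth block on which players $1,\ldots,4$ vote as on the first, with $y_4$ chosen below. Let $\gamma = \delta_1 + \delta_4$. By Lemma~\ref{lem:block}, the rule must ensure that $h_i \cdot (\gamma,\delta_2,\delta_3) > -1$ for all $i \in [4]$. These four inequalities say that
\[
-1 + |\delta_2+\delta_3| < \gamma < 1 - |\delta_2-\delta_3|.
\]
The endpoints are fixed before the fourth block is presented, and their difference is
\[
2 - 2\max\{|\delta_2|,|\delta_3|\} \le 4/5.
\]
So the open interval between them contains at most four multiples of $1/5$. We can therefore choose $y_4 \in \{0,\ldots,4\}$ so that it contains no point of $\bbZ - (2+y_4)/5$. But $\gamma$ belongs to this set whatever the rule decides, a contradiction.
\end{proof}

\section{Discussion}
\label{sec:disc}

We have determined the numbers of players for which the adaptive maximin share can be guaranteed, both offline and online. All of our offline guarantees are lower bounds on utilities, so they survive Pareto improvements and can be met by Pareto optimal outcomes. We do not claim that such outcomes can be computed efficiently.

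The online impossibilities do not depend on the number of issues being hidden from the rule. A unanimous issue raises every share by one and every utility by at most one, so a violation on a prefix can be extended to any announced length $m \ge 20$.

Two questions remain open. The first is the largest fraction of her own share that can be guaranteed to every player. Theorem~\ref{thm:half} shows that it is at least $1/2$, and Example~\ref{ex:six} shows that it is at most $6/7$. Improving the lower bound requires treating players with different shares differently, since $1/2$ is tight against the largest share. The second is whether any constant fraction can be guaranteed online. Our algorithm is built around a single player who agrees with almost everyone, and the identity of that player may change as issues arrive.

\begin{thebibliography}{99}

\bibitem{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
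\emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CGP24}
N.~Chandak, S.~Goel, and D.~Peters.
Proportional aggregation of preferences for sequential decision making.
In \emph{Proceedings of AAAI}, 2024.

\bibitem{CDNS26}
F.~Connor, M.~Dupr\'e la Tour, V.~V. Narayan, and \v{S}.~Schierreich.
Tight asymptotic bounds for fair division with externalities.
arXiv:2601.13287, 2026.

\bibitem{GG24}
Y.~Gafni and B.~Golan.
Beyond proportional individual guarantees for binary perpetual voting.
arXiv:2408.08767, 2024.

\bibitem{KPW18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem{Lac20}
M.~Lackner.
Perpetual voting: Fairness in long-term decision making.
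In \emph{Proceedings of AAAI}, 2020.

\bibitem{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
\emph{European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{MS22}
P.~Manurangsi and W.~Suksompong.
Almost envy-freeness for groups: Improved bounds via discrepancy theory.
\emph{Theoretical Computer Science}, 930:179--195, 2022.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{SSG21}
M.~Seddighin, H.~Saleh, and M.~Ghodsi.
Maximin share guarantee for goods with positive externalities.
\emph{Social Choice and Welfare}, 56:291--324, 2021.

\bibitem{SG22}
P.~Skowron and A.~G\'orecki.
Proportional public decisions.
In \emph{Proceedings of AAAI}, 2022.

\bibitem{Spe85}
J.~Spencer.
Six standard deviations suffice.
\emph{Transactions of the American Mathematical Society}, 289(2):679--706, 1985.

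\end{thebibliography}

\end{document}
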